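\documentclass[runningheads, envcountsame, a4paper]{llncs}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ty}[1]{\langle #1\rangle}

\begin{document}
\title{Nice formulas of every avoidability index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every integer $k\ge2$ is the avoidability index of a nice formula, and thus of a pattern. The largest index previously known was $5$, and Ochem and Rosenfeld had conjectured that nice formulas are $3$-avoidable. We also sharpen their characterization of the formulas with avoidability exponent greater than $1$: the least such exponent for a formula with $n$ variables is $1+(2\sqrt2-2)/n+O(n^{-2})$.
\end{abstract}

\section{Introduction}\label{sec:intro}
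Let $\Delta$ be an alphabet whose letters are called \emph{variables}. A \emph{pattern} is a non-empty word over $\Delta$. A \emph{formula} is a finite non-empty set of patterns, which are called its \emph{fragments} and are written with dots between them. A word $w$ \emph{contains} the formula $f$ if some non-erasing morphism $h$ maps every fragment of $f$ to a factor of $w$. Such a morphism is an \emph{occurrence} of $f$ in $w$, and $w$ \emph{avoids} $f$ if there is none. We say that $f$ is \emph{$k$-avoidable} if some infinite word over $k$ letters avoids it. The least such $k$ is the \emph{avoidability index} $\lambda(f)$, or \emph{index} for short, and $f$ is \emph{avoidable} if its index is finite.

Formulas are due to Cassaigne~\cite{Cas}. Replacing the dots of a formula by distinct new variables gives a pattern with the same index (see~\cite{Cas,OR20}), so formulas and patterns have the same set of indices. Baker, McNulty, and Taylor~\cite{BMT} found a pattern with index $4$, and Clark~\cite{Clark} found one with index $5$. To our knowledge, no avoidable pattern with a larger index was known. Whether the index of avoidable patterns is bounded is an old question, see~\cite{BMT,Currie}. Ochem~\cite{O21} obtained unbounded indices for formulas with reversal, a wider class in which a variable may also stand for the mirror image of another one.

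A formula is \emph{nice} if each of its variables appears at least twice within some fragment. Ochem and Rosenfeld~\cite{OR20,OR21} proved that, for a formula $f$, there is an $\alpha>1$ such that all $\alpha$-free words avoid $f$ exactly when $f$ is divisible by a nice formula. In particular, nice formulas are avoidable. They conjectured that three letters always suffice.

In Section~\ref{sec:large}, we disprove this conjecture by showing that the index of nice formulas is unbounded. In Section~\ref{sec:exact}, we deduce that every integer $k\ge2$ is the index of a nice formula. In Section~\ref{sec:ae}, we determine, up to $O(n^{-2})$, the best value of $\alpha$ that works for all nice formulas with $n$ variables. No proof in these sections involves a computer search.

\section{Preliminaries}
We write $\Sigma_k=\{0,1,\ldots,k-1\}$. A formula $g$ \emph{divides} a formula $f$, written $g\preceq f$, if some non-erasing morphism maps every fragment of $g$ to a factor of a fragment of $f$. In that case, a word that avoids $g$ also avoids $f$.

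The \emph{exponent} of a non-empty finite word is its length divided by its least period. A word is \emph{$\alpha$-free} if all its non-empty factors have exponent less than $\alpha$. We say that a word $u$ \emph{repeats at distance $d$} in $w$ if it appears in $w$ at two starting positions that differ by $d>0$. Thus, for $D>0$, the word $w$ is $(1+1/D)$-free if and only if $d>D|u|$ whenever a non-empty word $u$ repeats at distance $d$ in $w$.

The \emph{avoidability exponent} $AE(f)$, introduced in~\cite{O16}, is the supremum of the reals $\alpha>1$ such that all $\alpha$-free words, over any alphabet, avoid $f$. It is $1$ if there is no such $\alpha$.

\begin{theorem}[\cite{OR20,OR21}]\label{thm:OR}
We have $AE(f)>1$ if and only if some nice formula divides~$f$.
\end{theorem}

We also use the following form of Dejean's conjecture, whose last cases were proved by Currie and Rampersad and by Rao.

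\begin{theorem}[\cite{CR,Rao}]\label{thm:dejean}
For every $n\ge5$, there is an infinite word over $\Sigma_n$ such that $d\ge(n-1)|u|$ whenever a non-empty word $u$ repeats at distance $d$ in it.
\end{theorem}

\section{Nice formulas with large index}\label{sec:large}
A nice formula with one fragment is a doubled pattern, and such patterns are $3$-avoidable~\cite{O16}. The same holds for circular formulas~\cite{GORS} and for nice formulas with at most three variables~\cite{GORS,OR19}. The question whether it holds for all nice formulas goes back to~\cite{GORS}, and a positive answer was conjectured in~\cite{OR20}. In fact, no alphabet is large enough.

\begin{theorem}\label{thm:large}
For every $k\ge2$, there exists a nice formula $f$ such that $\lambda(f)>k$.
\end{theorem}

Here is the idea. Every variable gets a type in $\{0,\ldots,J\}$, which prescribes the types of the variables lying between its two copies. Variables of type $0$ are mapped to short words. We only control the distance at which a short word repeats up to a large factor, so the variables in between must be able to take both short and long images. These variables have types $1,\ldots,J$, and each of these types asks for a repetition at its own scale. A word over $\Sigma_k$ can prevent its factors of a given length from repeating at some of the scales, but not at most of them.

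\subsection{From templates to formulas}
Let $J$ be a positive integer. A \emph{type} is an element of $\{0,\ldots,J\}$ and a \emph{template} is a non-empty word of types. We write $\ty{i}$ for the template that consists of the single type $i$.

Let $W$ be a finite word and let $S_0,\ldots,S_J$ be sets of non-empty factors of $W$. The template $\ty{i_1}\cdots\ty{i_m}$ \emph{matches} a word $z$ if $z=z_1\cdots z_m$ with $z_j\in S_{i_j}$ for every $j$. If $t$ matches $z$ and $t'$ matches $z'$, then $tt'$ matches $zz'$. Given templates $t_0,\ldots,t_J$, we say that $(S_0,\ldots,S_J)$ is a \emph{solution in $W$} if
\begin{itemize}
\item $S_0$ is not empty, and
\item for every type $i$ and every $u\in S_i$, the word $W$ has a factor $uzu$ such that $t_i$ matches $z$.
\end{itemize}

The next lemma is a direct product construction. It turns solutions in different words into a single formula.

\begin{lemma}\label{lem:product}
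Let $t_0,\ldots,t_J$ be templates and let $\mathcal W$ be a finite non-empty set of finite words. If there is a solution in every $W\in\mathcal W$, then some nice formula is contained in every $W\in\mathcal W$.
\end{lemma}

\begin{proof}
Fix a solution $(S_0^W,\ldots,S_J^W)$ in each $W$. The variables of our formula are the pairs $X=(i,(u_W)_{W\in\mathcal W})$ such that $i$ is a type and $u_W\in S_i^W$ for every $W$. There are finitely many variables, and there is at least one of type $0$.

Consider such a variable $X$ and write $t_i=\ty{i_1}\cdots\ty{i_m}$. In each $W$, choose a factor $u_Wz_{W,1}\cdots z_{W,m}u_W$ such that $z_{W,j}\in S^W_{i_j}$ for every $j$. Then $Y_j=(i_j,(z_{W,j})_{W\in\mathcal W})$ is a variable, and we associate to $X$ the fragment $XY_1\cdots Y_mX$.

The formula made of all these fragments is nice. For each $W\in\mathcal W$, the morphism that maps every variable to its coordinate $u_W$ is an occurrence of this formula in $W$.
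\qed
\end{proof}

\subsection{The templates}
We fix $k\ge2$ and define the following integers, which depend only on $k$:
\begin{align*}
s&=3k+1, & \kappa&=k+k^2+\cdots+k^s, & q&=6\cdot3^\kappa,\\
\ell&=q(s+2)-2, & b&=(q+2)k^\ell, & J&=2bk^\ell.
\end{align*}
The scales are $N_i=(\ell+2)^i$ for $1\le i\le J+1$. We put $M=N_{J+1}$ and $L=3JM$. For $1\le i\le J$, we put $n_i=M/N_{i+1}$ and
$$p_i=\ty{0}^{N_i}\ty{i}^{N_i}\ty{0}^{N_i},\qquad r_i=p_i^{2qn_i}.$$
The templates to which we will apply Lemma~\ref{lem:product} are
$$t_0=r_1r_2\cdots r_J\ty{0}^{qM}\qquad\text{and}\qquad t_i=\ty{0}^{N_i}\quad(1\le i\le J).$$

In the rest of this subsection, $W$ is any finite word over $\Sigma_k$, and matching refers to the following sets.
\begin{itemize}
\item $S_0$ is the set of non-empty factors of $W$ of length at most $s$.
\item For $1\le i\le J$, $S_i$ is the set of non-empty words $u$ such that $W$ has a factor $uzu$ with $N_i\le|z|\le sN_i$.
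\end{itemize}
For every $N\ge1$, the definition of $S_0$ gives that
\begin{equation}\label{eq:zero}
\ty{0}^N\text{ matches every factor $z$ of $W$ such that }N\le|z|\le sN.
\end{equation}

We first show that $r_i$ can always be matched with short images.

\begin{lemma}\label{lem:slow}
Let $1\le i\le J$. Then $p_i$ matches every factor of $W$ of length $N_{i+1}/q$, and $r_i$ matches every factor of $W$ of length $2M$.
\end{lemma}

\begin{proof}
Write $N=N_i$, so that $N_{i+1}/q=(s+2)N=(3k+3)N$. Cut a factor of this length into blocks of length $N$, numbered from $0$ to $3k+2$. Suppose that each of the $k+1$ blocks numbered $1,4,\ldots,3k+1$ contains a letter that is not in $S_i$. Then two of them contain the same letter $a\notin S_i$. This gives a factor $aza$ with $2N\le|z|\le(3k+1)N=sN$, which contradicts $a\notin S_i$.

So for some $0\le j\le k$, all the letters of block $3j+1$ are in $S_i$, and $\ty{i}^N$ matches this block. The parts before and after it have lengths $(3j+1)N$ and $(3(k-j)+1)N$. By~\eqref{eq:zero}, $\ty{0}^N$ matches both. This proves the first statement. The second follows because $2M=2qn_i\cdot N_{i+1}/q$.
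\qed
\end{proof}

For $1\le i\le J$, a factor of $W$ is \emph{$i$-bad} if it has length $\ell$ and is not in $S_i$. We say that $i$ is \emph{regular} if every $i$-bad factor is also $j$-bad for at least $b$ values of $j$ with $i<j\le J$. A given factor $u$ violates this condition only when $i$ is one of the $b$ largest types for which $u$ is bad. Thus, at most $bk^\ell=J/2$ of the types $1,\ldots,J$ are not regular, and at least $J/2$ are regular.

For a regular type, $r_i$ can also be matched with long images. The proof uses the pigeonhole argument of Poincar\'e recurrence: a dense set of integers cannot have many pairwise disjoint translates (see~\cite{Fur}).

\begin{lemma}\label{lem:fast}
If $i$ is regular, then $r_i$ matches every factor of $W$ of length $(q+1)M$.
\end{lemma}

\begin{proof}
Write $G=N_{i+1}$. Cut the factor into $(q+1)n_i$ segments of length $G$, numbered from $0$. A segment is \emph{dirty} if it contains an $i$-bad factor, and \emph{clean} otherwise.

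Suppose that more than $n_i$ segments are dirty. Then some $i$-bad word $u$ appears in more than $n_i/k^\ell$ segments. Let $E$ be the set of the numbers of these segments. Since $i$ is regular, we can choose $b$ types $j>i$ such that $u$ is $j$-bad. For each of them, $2N_j/G$ is an integer and is at most $M/G=n_i$. So the $b$ translates $E+2N_j/G$ are subsets of $\{0,\ldots,(q+2)n_i-1\}$. The sum of their sizes exceeds $bn_i/k^\ell=(q+2)n_i$, so two of them intersect.

Thus, there are chosen types $j<j'$ and two segments containing $u$ whose starting positions differ by $2N_{j'}-2N_j$. As $G\le N_j$ and $3N_j\le N_{j'}$, this gives a factor $uzu$ of $W$ with
$$N_{j'}\le 2N_{j'}-2N_j-G\le|z|\le2N_{j'}-2N_j+G\le sN_{j'}.$$
So $u\in S_{j'}$, whereas $u$ is $j'$-bad. This contradiction shows that at least $qn_i$ segments are clean.

A clean segment has length $(\ell+2)N_i$. Its prefix and its suffix of length $N_i$ are matched by $\ty{0}^{N_i}$, and the rest is a product of $N_i$ words of length $\ell$ that belong to $S_i$. So $p_i$ matches every clean segment. On the other hand, $p_i^q$ matches every segment by Lemma~\ref{lem:slow}. We use $p_i$ on exactly $qn_i$ clean segments and $p_i^q$ on the other $n_i$ segments. Altogether, the factor is matched by $p_i^{2qn_i}=r_i$.
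\qed
\end{proof}

\begin{lemma}\label{lem:range}
The template $t_0$ matches every factor $z$ of $W$ with $L\le|z|\le3^\kappa L$.
\end{lemma}

\begin{proof}
Since $J\ge q$, we have $(2J+q)M\le|z|\le qJM/2$. Euclidean division of $|z|-(2J+q)M$ by $(q-1)M$ gives
$$|z|=2JM+e(q-1)M+m,\qquad\text{where }e\ge0\text{ and }qM\le m<2qM.$$
Moreover, $e(q-1)\le qJ/2-2J$, so that $e\le J/2$. Choose $e$ regular types. Write $z=z_1\cdots z_Jz'$, where $|z_i|=(q+1)M$ if $i$ is chosen, $|z_i|=2M$ otherwise, and $|z'|=m$. By Lemmas~\ref{lem:slow} and~\ref{lem:fast}, $r_i$ matches $z_i$ for every $i$. By~\eqref{eq:zero}, $\ty{0}^{qM}$ matches $z'$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}
It remains to find a word $W$ in which every element of $S_0$ repeats far enough. We adapt the halving argument that finds a doubled factor in a long pattern (see~\cite{OP}).

\begin{lemma}\label{lem:window}
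Every word of length $3^\kappa L$ over $\Sigma_k$ has a non-empty factor $W$ with the following property: for every non-empty factor $u$ of $W$ with $|u|\le s$, the word $W$ has a factor $uzu$ with $|z|\ge L$.
\end{lemma}

\begin{proof}
Call a word \emph{short} if its length is between $1$ and $s$. There are $\kappa$ short words over $\Sigma_k$. Let $j\ge0$ be least such that the given word has a factor $W$ of length $3^jL$ with at most $j$ distinct short factors. Then $1\le j\le\kappa$. Write $W=W_1W_2W_3$ with three parts of length $3^{j-1}L$. By minimality, each of $W_1$ and $W_3$ has at least $j$ distinct short factors. So both contain all the short factors of $W$, and $|W_2|\ge L$.
\qed
\end{proof}

For each word of length $3^\kappa L$ over $\Sigma_k$, choose a factor $W$ as in Lemma~\ref{lem:window}. Let $\mathcal W$ be the set of these factors. For $W\in\mathcal W$, we check that the sets $S_0,\ldots,S_J$ defined above form a solution in $W$. The set $S_0$ is not empty. If $u\in S_0$, then $W$ has a factor $uzu$ with $L\le|z|\le|W|\le3^\kappa L$, and $t_0$ matches $z$ by Lemma~\ref{lem:range}. If $u\in S_i$ with $i\ge1$, then $W$ has a factor $uzu$ with $N_i\le|z|\le sN_i$, and $t_i$ matches $z$ by~\eqref{eq:zero}.

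The templates do not depend on $W$. So Lemma~\ref{lem:product} gives a nice formula $f$ that is contained in every word of length $3^\kappa L$ over $\Sigma_k$. Hence $\lambda(f)>k$.
\qed

\section{Nice formulas with prescribed index}\label{sec:exact}
Theorem~\ref{thm:large} does not tell us the index of the formula that it constructs. We now show that no value is skipped.

\begin{theorem}\label{thm:exact}
For every $k\ge2$, there exists a nice formula, and thus a pattern, with index exactly $k$.
\end{theorem}

For a formula $f$ and an integer $R\ge1$, let $f^{[R]}$ be obtained by replacing each variable $X$ by a product $X_1\cdots X_R$ of new variables. If $f$ is nice, then so is $f^{[R]}$. An occurrence of $f$ is \emph{$R$-long} if the image of every variable has length at least $R$. A word contains $f^{[R]}$ if and only if it contains an $R$-long occurrence of $f$. We will follow the index of $f^{[R]}$ as $R$ grows.

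\begin{lemma}\label{lem:blocks}
If $f^{[R]}$ is $k$-avoidable, then $f$ is $k^R$-avoidable.
\end{lemma}

\begin{proof}
Let $w$ be an infinite word over $\Sigma_k$ avoiding $f^{[R]}$. Cut $w$ into blocks of length $R$ and view the blocks as letters. An occurrence of $f$ in the resulting word would give an $R$-long occurrence of $f$ in $w$.
\qed
\end{proof}

The next lemma uses the standard technique of applying a synchronizing uniform morphism to a Dejean word~\cite{O06,OR20}.

\begin{lemma}\label{lem:binary}
If $f$ is nice, then $f^{[R]}$ is $2$-avoidable for every large enough $R$.
\end{lemma}

\begin{proof}
Let $m\ge2$ be the largest length of a fragment of $f$. Let $n=2m+2$ and let $w$ be a word over $\Sigma_n$ given by Theorem~\ref{thm:dejean}. For $a\in\Sigma_n$, define the block $g(a)=\mathtt{00}\,\mathtt{1}^{a+1}\,\mathtt{0}\,\mathtt{1}^{n-a}$. The blocks are distinct and have length $Q=n+4$. In $g(w)$, the factor $\mathtt{00}$ appears only at the start of a block.

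Suppose that $h$ is a $4Q$-long occurrence of $f$ in $g(w)$, and let $x$ be a longest image of a variable. Since $f$ is nice, $x$ repeats at a distance $d\le m|x|$. Since $x$ contains $\mathtt{00}$, $d$ is a multiple of $Q$. Each of the two copies of $x$ covers at least $|x|/Q-2\ge|x|/(2Q)$ complete blocks. So a word $u$ with $|u|\ge|x|/(2Q)$ repeats in $w$ at distance $d/Q\le2m|u|<(n-1)|u|$, a contradiction. Thus, $g(w)$ avoids $f^{[R]}$ for every $R\ge4Q$.
\qed
\end{proof}

The main step is that one extra letter is enough to lower $R$ by one. We use this letter to compress the avoiding word slightly, in such a way that every long factor can be decompressed without knowing its context.

\begin{lemma}\label{lem:compress}
Let $R\ge10k^5+30$. If $f^{[R+1]}$ is $k$-avoidable, then $f^{[R]}$ is $(k+1)$-avoidable.
\end{lemma}

\begin{proof}
Let $w$ be an infinite word over $\Sigma_k$ avoiding $f^{[R+1]}$. Put $P=k^5+1$ and $Q=2P+4$, so that $R\ge5Q$. Fix a bijection $\nu$ from the words of length $5$ over $\Sigma_k$ to $\{1,\ldots,P-1\}$. Write
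$$w=\prod_{j\ge1}x_jy_jz_j,\qquad\text{where }|x_j|=|z_j|=P\text{ and }|y_j|=5.$$
Let $c$ be a new letter. We obtain $x'_j$ from $x_j$, and $z'_j$ from $z_j$, by inserting one $c$ after the first $\nu(y_j)$ letters. These words neither start nor end with $c$, and each of them determines $y_j$. Consider the word
$$w'=\prod_{j\ge1}x'_j\,cc\,z'_j.$$
Its blocks $x'_jccz'_j$ have length $Q$, and $cc$ appears only at the center of a block.

We give a \emph{value} to every position of $w'$. A position carrying a letter of $\Sigma_k$ has this letter as its value. The first $c$ of the center of the $j$-th block has value $y_j$. Every other $c$ has the empty word as its value. The value of an interval of positions is the product of the values of its positions. The value of the $j$-th block is $x_jy_jz_j$, so the value of every interval is a factor of $w$.

Let $u$ be a factor of $w'$ with $|u|\ge5Q$, and let $I$ be an interval at which it appears. We claim that the value of $I$ depends only on $u$. Since $u$ contains $cc$, it determines the starting position of $I$ modulo $Q$. In particular, it determines which of its letters are the first letter of a center. If $I$ contains the first letter of the center of the $j$-th block, then it contains all of $x'_j$ or all of $z'_j$, since otherwise $|u|\le2P+2$. So $y_j$ can be read from $u$. This proves the claim, and we denote the value of $I$ by $\theta(u)$.

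The interval $I$ consists of a suffix of a block, at least four complete blocks, and a prefix of a block. Taking values increases the length of each complete block by $1$. It decreases the length of the suffix by at most $2$ and the length of the prefix by at most $1$. Hence $|\theta(u)|\ge|u|+1$.

Suppose that $h$ is an $R$-long occurrence of $f$ in $w'$, and put $h'(X)=\theta(h(X))$ for every variable $X$. For every fragment $\phi$, the claim shows that $h'(\phi)$ is the value of any interval at which $h(\phi)$ appears. So $h'$ is an $(R+1)$-long occurrence of $f$ in $w$, a contradiction. Thus, $w'$ avoids $f^{[R]}$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
No formula is $1$-avoidable, so Lemma~\ref{lem:binary} gives nice formulas with index $2$. Now let $k\ge2$. We construct a nice formula with index $k+1$.

Put $R_0=10k^5+30$. By Theorem~\ref{thm:large}, some nice formula $f$ satisfies $\lambda(f)>k^{R_0}$. By Lemma~\ref{lem:blocks}, $\lambda(f^{[R_0]})>k$. By Lemma~\ref{lem:binary}, there is a largest $R\ge R_0$ such that $\lambda(f^{[R]})>k$. Then $f^{[R+1]}$ is $k$-avoidable, and Lemma~\ref{lem:compress} gives $\lambda(f^{[R]})=k+1$.
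\qed
\end{proof}

\section{The avoidability exponent}\label{sec:ae}
One direction of Theorem~\ref{thm:OR} comes from a lower bound on the avoidability exponent of a nice formula with $n$ variables. This bound is $1+2^{1-n}$ in~\cite{OR20}, and is improved to $1+\frac1{2n-3}$ for $n\ge3$ in~\cite{OR21}. In the other direction, circular formulas have avoidability exponent $1+\frac1n$, and the example $ABCDBACBD$ goes slightly lower for $n=4$~\cite{OR20}. The next result gives the correct constant
$$\gamma=2\sqrt2-2=0.828\ldots$$

\begin{theorem}\label{thm:ae}{\ }
\begin{enumerate}
\item If $f$ has at most $n$ variables, then $AE(f)=1$ or $AE(f)\ge1+\frac\gamma n$.
\item For every $n\ge3$, some nice formula $f$ with $n$ variables has $AE(f)\le1+\frac\gamma{n-2}$.
\end{enumerate}
\end{theorem}

As in~\cite{OR20}, we look at what lies between two copies of the variable with the longest image. The new ingredient is a weight on the positions. Let
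$$\omega(t)=\min\left\{1,\ \sqrt2-1+2t,\ \sqrt2-1+2(1-t)\right\}\qquad\text{for }0\le t\le1,$$
and let $\omega(t)=0$ for all other real $t$. The integral of $\omega$ is $1-\frac12(2-\sqrt2)^2=\gamma$.

\begin{lemma}\label{lem:weight}
Let $0<y\le1$ and let $F$ be a finite set of reals, any two of which differ by at least $y$. Then $\sum_{t\in F}\omega(t)\le1/y$.
\end{lemma}

\begin{proof}
We may assume that $F\subseteq[0,1]$. The case $|F|\le1$ is clear, so let $r=|F|\ge2$ and $\sigma=\max F-\min F$. Then $(r-1)y\le\sigma\le1$. The two extreme points of $F$ have total weight at most $2\sqrt2-2\sigma$, which is at most $1/\sigma$ by the inequality of arithmetic and geometric means. So the sum is at most $r-2+1/\sigma\le(r-1)/\sigma\le1/y$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ae}]
For the first statement, suppose that $AE(f)>1$. By Theorem~\ref{thm:OR}, some non-erasing morphism maps the fragments of a nice formula to factors of fragments of $f$. These factors form a nice formula that divides $f$ and has at most $n$ variables. So we may assume that $f$ itself is nice.

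Let $D>0$ and let $h$ be an occurrence of $f$ in a $(1+1/D)$-free word. It suffices to show that $D\le n/\gamma$. Let $X$ be a variable for which $m=|h(X)|$ is largest. Some fragment has a factor $XpX$, where $p$ may be empty, and $|h(Xp)|>Dm$. Lay out $h(Xp)$ on the real line, starting at $0$, and give every letter the length $1/(Dm)$. The images of the successive variables of $Xp$ become intervals that cover $[0,1]$.

Consider a variable $Y$ and put $y=|h(Y)|/m\le1$. The intervals that correspond to $Y$ have length $y/D$. Their left ends form a set $F$ in which any two points differ by more than $D|h(Y)|/(Dm)=y$. By Lemma~\ref{lem:weight}, the integral of $\omega$ over these intervals is
$$\int_0^{y/D}\sum_{t\in F}\omega(t+\tau)\,d\tau\le\frac yD\cdot\frac1y=\frac1D.$$
Summing over the variables gives $\gamma\le n/D$, as required.

For the second statement, put $\mu=\lceil n/2\rceil\ge2$ and $\mu'=\lfloor n/2\rfloor$. The variables are $A_1,\ldots,A_\mu$ and $B_1,\ldots,B_{\mu'}$. Let $U=B_1B_2\cdots B_{\mu'}$, and let $V=B_2B_1B_4B_3\cdots$ be obtained from $U$ by exchanging $B_{2j-1}$ and $B_{2j}$ whenever $2j\le\mu'$. Let $C_i$ be the product, in any order, of the $A_j$ with $j\ne i$. The formula $f$ with fragments
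$$\phi_i=A_i\,U\,C_i\,V\,A_i\qquad(1\le i\le\mu)$$
is nice. Since $V$ has no factor $B_jB_{j+1}$, no factor of length $2$ appears twice in the same fragment.

Let $x$ and $y$ be positive integers. Let $h$ map every $A_i$ to a word of length $x$ and every $B_j$ to a word of length $y$, using $\mu x+\mu'y$ distinct letters in total. Let $w$ consist of $h(\phi_1),\ldots,h(\phi_\mu)$ separated by long words made of new letters, each used only once. Then $w$ contains $f$.

Suppose that a non-empty word $u$ repeats at distance $d$ in $w$. Each of the two copies of $u$ lies inside some $h(\phi_i)$. If they lie in the images of different fragments, then $d/|u|\ge n/\gamma$, provided that the separators are long enough. Otherwise, both lie in the same $h(\phi_i)$. Since no factor of length $2$ repeats in $\phi_i$, the word $u$ is a factor of $h(A_i)$ or of some $h(B_j)$. In these two cases we have, respectively,
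$$\frac d{|u|}\ge\frac{\mu x+2\mu'y}{x}\qquad\text{and}\qquad\frac d{|u|}\ge\frac{(\mu-1)x+(\mu'-1)y}{y}.$$
As $x/y$ tends to $\sqrt2$, these bounds tend to $\mu+\sqrt2\,\mu'$ and $\sqrt2(\mu-1)+\mu'-1$. Both limits are at least $\frac{1+\sqrt2}2(n-2)=\frac{n-2}\gamma$. So for every positive $D<(n-2)/\gamma$, some $(1+1/D)$-free word contains $f$. Hence $AE(f)\le1+\gamma/(n-2)$.
\qed
\end{proof}

\section{Discussion}
The following questions remain open.
\begin{itemize}
\item How fast does the largest index of an avoidable pattern with $n$ variables grow? It is at most $2(n+2)$, see McNulty's account of Mel'nichuk's method~\cite{McN}. Our lower bound grows very slowly, since we only bound the number of variables in Theorem~\ref{thm:large} by a sixfold exponential of $O(k\log k)$.
\item What is the least number of variables of a nice formula that is not $3$-avoidable? It is at least $4$ by~\cite{OR19}, and our examples are far too large to write down.
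\item What is the exact minimum of $AE(f)$ over the nice formulas with $n$ variables? Theorem~\ref{thm:ae} places it between $1+\gamma/n$ and $1+\gamma/(n-2)$.
\end{itemize}

\end{document}
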